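\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Optimal restriction estimates]{Optimal restriction estimates from the heat semigroup and from dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernicot and Ouhabaz characterized the restriction estimate for a non-negative self-adjoint operator $H$ by bounds on $H^Ne^{-tH}$ for all $N$ and $t$. We show that a sparse set of pairs $(N,t)$ already gives the exact constant, and we describe all such sets for the class of absolutely continuous operators. We then find the exact range, endpoints included, in which a dispersive estimate implies $L^p-L^q$ bounds for the derivatives of any real order of the spectral resolution. Finally, in every dimension $d\ge2$, we determine the optimal Bochner--Riesz index under dispersion and finite speed of propagation. It exceeds the Euclidean one for all $\frac{2d}{d+2}<p<2$.
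\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $H$ is a non-negative self-adjoint operator on $L^2$ of a $\sigma$-finite measure space $(X,\mu)$, with spectral resolution $E_H$. We write $\|\cdot\|_{p\to q}$ for the $L^p-L^q$ norm and $\nu_{f,g}=\langle E_H(\cdot)f,g\rangle$.

The model is $H=-\Delta$ on $\R^d$, where the Stein--Tomas theorem reads
\begin{equation}\label{Rest}
\|dE_H(\la)\|_{p\to p'}\le K\la^{\sigma-1},\qquad \la>0,\quad \sigma=\tfrac d2\big(\tfrac1p-\tfrac1{p'}\big),
\end{equation}
for $1\le p\le\frac{2d+2}{d+3}$. This estimate was proved on asymptotically conic manifolds in \cite{GHS}, and investigated for abstract operators and real $d>0$ in \cite{COSY}. For operators with continuous spectrum, Bernicot and Ouhabaz \cite[Theorem 1.1]{BO} showed that it is equivalent, up to the value of the constant, to
\begin{equation}\label{Deriv}
\|H^Ne^{-tH}\|_{p\to p'}\le K\,\Gamma(N+\sigma)\,t^{-N-\sigma}
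\end{equation}
for all $N\in\N=\{1,2,\dots\}$ and all $t>0$.

Our first aim is to find out how much of \eqref{Deriv} is needed. Given $S\subset\N\times(0,\infty)$, let $Z(S)$ be the set of $\la>0$ for which there is \emph{no} sequence $(N_j,t_j)\in S$ with
$$N_j\to\infty,\qquad t_j\la=N_j+O(\sqrt{N_j}).$$

\begin{thm}\label{th1}
Let $d>0$ and $1\le p<2$. Let $K\in[0,\infty]$ be the best constant in \eqref{Rest}, and $K(S)$ the best constant for which \eqref{Deriv} holds on $S$.\\
1) If $E_H(Z(S))=0$, then $K=K(S)$.\\
2) If $Z(S)$ has positive Lebesgue measure, there is an operator with absolutely continuous spectrum for which $K(S)<\infty=K$.
\end{thm}

Thus $S$ detects \eqref{Rest} for all absolutely continuous operators if and only if $Z(S)$ is a null set. If $Z(S)$ is empty, nothing has to be assumed about the spectrum. For instance, it is enough to check \eqref{Deriv} when $N$ and $t$ are fourth powers of integers, whereas fifth powers are not enough (Remark \ref{rem1}). The condition on $S$ is modelled on the sets of determination for bounded analytic, harmonic and caloric functions \cite{BSZ,Bo,Ra}.

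There is also a characterization off the duality line and for derivatives. Let $\chi_+^{z}(\la)=\la_+^z/\Gamma(z+1)$, continued analytically in $z$, and put $E_H^{(\alpha)}(\la)=\chi_+^{-\alpha}(\la-H)$. In particular $E_H^{(k+1)}=\frac{d^k}{d\la^k}dE_H$. The estimate
\begin{equation}\label{Ra}
\|E_H^{(\alpha)}(\la)\|_{p\to q}\le K\la^{\sigma-\alpha},\qquad \la>0,\quad\sigma=\tfrac d2\big(\tfrac1p-\tfrac1q\big),
\end{equation}
means that, for $f\in L^2\cap L^p$ and $g\in L^2\cap L^{q'}$, the distribution $\chi_+^{-\alpha}*\nu_{f,g}$ agrees on $(0,\infty)$ with a function bounded by $K\la^{\sigma-\alpha}\|f\|_p\|g\|_{q'}$. We understand \eqref{Rest} in the same way.

\begin{thm}\label{th2}
Let $\alpha>0$ and $1\le p\le q\le\infty$. For integers $N>\alpha$ put
$$K_N=\sup_{t>0}\frac{t^{N+\sigma-\alpha+1}}{\Gamma(N+\sigma-\alpha+1)}\big\|\partial_t^N(t^{\alpha-1}e^{-tH})\big\|_{p\to q}.$$
Then the best constant in \eqref{Ra} is $\sup_NK_N=\lim_NK_N$.
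\end{thm}

This is an operator form of the Post--Widder inversion theorem \cite{Wi}, and its proof follows the classical one.

\medskip

We next ask which of these estimates follow from a dispersive bound
\begin{equation}\label{Disp}
\|e^{itH}\|_{r\to r'}\le C|t|^{-\kappa},\qquad t\ne0,\quad\kappa=\tfrac d2\big(\tfrac1r-\tfrac1{r'}\big),
\end{equation}
where $1\le r<2$. The case $q=p'$, $\alpha=k+1$, $p<\frac{2d}{d+2k+2}$ is obtained in \cite[Corollary 3.3]{BO} from a complex-time version of \eqref{Disp}. For $k=0$ and $d>2$, the endpoint is deduced in \cite{COSY} from the endpoint Strichartz estimate \cite{KT}. Off-diagonal bounds with $\alpha<1$ are derived from \eqref{Rest} in \cite{SYY} under geometric assumptions. For $r\le p\le2\le q\le r'$ set
$$a=\frac{1/p-1/2}{1/r-1/2},\qquad b=\frac{1/2-1/q}{1/r-1/2},\qquad \tau=\tfrac12+\big(\kappa-\tfrac12\big)\min(a,b),$$
so that $\sigma=\kappa(a+b)/2$.

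\begin{thm}\label{th3}
Let $d,\alpha>0$, $1\le r<2$ and $r\le p\le2\le q\le r'$. Then \eqref{Ra} holds for every $H$ satisfying \eqref{Disp} if and only if
\begin{itemize}
\item[(i)] $\alpha<\min(\sigma,\tau)$, or
\item[(ii)] $\alpha=\sigma<\tau$, $p>r$ and $q<r'$.
\end{itemize}
\end{thm}

Take $r=1$. The $L^p-L^{p'}$ bound for $\frac{d^k}{d\la^k}dE_H$ follows exactly when $p\le\frac{2d}{d+2k+2}$, equality being excluded if $p=1$. For $d\ge2$, the $L^p-L^q$ bound for $dE_H$ follows exactly when
$$\tfrac1p-\tfrac1q\ge\tfrac2d,\qquad \tfrac1p>\tfrac d{2(d-1)},\qquad\tfrac1q<\tfrac{d-2}{2(d-1)}.$$
On the line $\frac1p-\frac1q=\frac2d$ these exponents are familiar from inhomogeneous Strichartz estimates \cite{Fo,Vi} and from uniform Sobolev inequalities for non-elliptic operators \cite{JKL}. Our proof of sufficiency uses the dyadic method of \cite{KT,Fo}.

\medskip

Restriction estimates are mainly wanted for their consequences on multipliers. Suppose that $X$ is a metric space and that
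\begin{equation}\label{Geo}
\mu(B(x,\varrho))\simeq\varrho^d,\qquad \cos(t\sqrt H)\text{ has propagation speed at most }1.
\end{equation}
Put $\gamma=|\frac1p-\frac12|$. By \cite{COSY,GHS}, \eqref{Rest} then gives
\begin{equation}\label{BR}
\sup_{R>0}\|(1-H/R)_+^\delta\|_{p\to p}<\infty
\end{equation}
above the Euclidean index $\max(d\gamma-\frac12,0)$. One would like dispersion to give this in the whole Stein--Tomas range. The operator $-\Delta+1$ satisfies \eqref{Disp} and \eqref{Geo} but violates \eqref{Rest} for $p>\frac{2d}{d+2}$, by scaling at $\la=1$. This does not settle the question, since its Bochner--Riesz means are multiples of those of $-\Delta$. Our last result shows that the answer is negative.

\begin{thm}\label{th4}
Let $\delta(p)=\max\big(d\gamma-\frac12,\frac{d\gamma}2\big)$.\\
1) If $H$ satisfies \eqref{Geo}, and \eqref{Disp} with $r=1$, then \eqref{BR} holds for $\delta>\delta(p)$.\\
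2) For every integer $d\ge2$ there is such an operator for which \eqref{BR} fails whenever $1\le p\le\infty$ and $0\le\delta<d\gamma/2$.
\end{thm}

Since $-\Delta$ requires $\delta>d\gamma-\frac12$ \cite{He}, the index $\delta(p)$ is optimal for every $p$. Assertion 1) is essentially contained in \cite{COSY} for $d>2$; the new point is 2). The example is $-\Delta+V$ on $\R^d$ with a bounded matrix potential $V\ge0$, which we also realize as a scalar operator on a metric space. Other failures of the Euclidean index are known for the Hermite operator \cite{LR} and for a model with two ends of different dimensions \cite{CHSY}. The first does not satisfy \eqref{Disp}, and the second does not satisfy \eqref{Geo}.

We do not treat $\delta=\delta(p)$, nor optimality in Theorem \ref{th4} for other values of $d$. Theorem \ref{th1} leaves open the case where $Z(S)$ is a null set carrying singular spectrum.

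\section{Proofs of the characterizations}

The symbols $\lesssim$ and $\simeq$ hide inessential constants.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\|f\|_p=\|g\|_{q'}=1$, $u=\chi_+^{-\alpha}*\nu_{f,g}$ and $\beta=\sigma-\alpha+1$. We have $\langle u,\varphi\rangle=\int W\varphi\,d\nu_{f,g}$, where $W\varphi(s)=\langle\chi_+^{-\alpha},\varphi(s+\cdot)\rangle$. Moreover
\begin{equation}\label{hom}
W[\varphi(c\,\cdot)](s)=c^{\alpha-1}(W\varphi)(cs),\qquad W[e^{-t\,\cdot}](s)=t^{\alpha-1}e^{-ts}.
\end{equation}
Hence $\langle u,\la^Ne^{-t\la}\rangle=(-\partial_t)^N\langle t^{\alpha-1}e^{-tH}f,g\rangle$. If $\zeta\in C_c^\infty$ equals $1$ near $0$, then \eqref{hom} gives $\langle u,\zeta(\la/\eps)\la^Ne^{-t\la}\rangle=O(\eps^{N+1-\alpha})$. So the origin does not contribute, and integration of \eqref{Ra} yields $K_N\le K$.

Conversely, for $\varphi\in C_c^\infty(0,\infty)$ put
$$\varphi_N(\la)=\frac1{\Gamma(N)}\int_0^\infty\varphi(N/t)(t\la)^Ne^{-t\la}\frac{dt}t=\E\,\varphi(\la/Y_N),$$
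where $NY_N$ has the Gamma distribution with parameter $N$. As $N\to\infty$, $Y_N\to1$ in probability and $\E|Y_N^{1-\alpha}-1|\to0$. Therefore
$$W\varphi_N(s)=\E\big[Y_N^{1-\alpha}W\varphi(s/Y_N)\big]\to W\varphi(s)$$
boundedly on $[0,\infty)$, and $\langle u,\varphi_N\rangle\to\langle u,\varphi\rangle$. The definition of $K_N$ gives
$$|\langle u,\varphi_N\rangle|\le K_N\frac{\Gamma(N+\beta)}{N^\beta\Gamma(N)}\int_0^\infty|\varphi(\la)|\la^{\beta-1}d\la .$$
The quotient tends to $1$, so $K\le\liminf K_N$.
\end{proof}

We shall build examples as follows. Given an orthonormal basis $(e_j)_{j\ge0}$ of a Hilbert space and masses $\mu_j>0$, the map $e_j\mapsto\mu_j^{-1/2}\one_{\{j\}}$ identifies the space with $L^2$ of a countable set, and
\begin{equation}\label{atom}
\Big\|\sum c_je_j\Big\|_p=\big\|(\mu_j^{1/p-1/2}c_j)_j\big\|_{\ell^p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
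By positivity and the Cauchy--Schwarz inequality, both constants can be computed from the measures $\nu_{f,f}$ with $\|f\|_p=1$. Put $d\nu=\la^{1-\sigma}d\nu_{f,f}$ on $(0,\infty)$. Then \eqref{Rest} says that $d\nu\le K\,d\la$, while \eqref{Deriv} says that $\int P_{N,t}\,d\nu\le K$ for the probability density
$$P_{N,t}(\la)=t^{N+\sigma}\la^{N+\sigma-1}e^{-t\la}/\Gamma(N+\sigma).$$
In particular $K(S)\le K$.

1) Assume $K(S)<\infty$ and let $\la\notin Z(S)$. Choose $(N_j,t_j)\in S$ with $N_j\to\infty$ and $(t_j\la-N_j)/\sqrt{N_j}\to c\in\R$. With $h_j=\la/\sqrt{N_j}$, Stirling's formula gives
\begin{equation}\label{gauss}
h_jP_{N_j,t_j}(\la+h_ju)\to(2\pi)^{-1/2}e^{-(u+c)^2/2}
\end{equation}
locally uniformly in $u$. Consequently $\nu([\la-h_j,\la+h_j])=O(h_j)$. The singular part of $\nu$ is carried by the points where the symmetric derivative is $+\infty$. It is therefore carried by $Z(S)$, and so it vanishes.

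Write $d\nu=w\,d\la$. If $\la\notin Z(S)$ is a Lebesgue point of $w$, we use \eqref{gauss} on $|u|\le A$ and let $A\to\infty$ to get $w(\la)\le K(S)$. Since $w=0$ almost everywhere on $Z(S)$, we obtain $K\le K(S)$.

2) The set $Z(S)$ is where the Borel functions
$$\phi_M(\la)=\inf\{|t\la-N|/\sqrt N:(N,t)\in S,\ N\ge M\}$$
tend to infinity with $M$. By Egorov's theorem, this happens uniformly on a compact set $C\subset Z(S)$ of positive measure. As $\int(t\la-N)^2P_{N,t}\,d\la=N+\sigma+\sigma^2$, we have $\int_CP_{N,t}\lesssim(\inf_C\phi_M)^{-2}$ for $(N,t)\in S$ with $N\ge M$. For $N<M$, $P_{N,t}$ is bounded on $C$ uniformly in $t$. Hence $\sup_S\int_AP_{N,t}\to0$ when $A\subset C$ and $|A|\to0$.

Choose $A_n\subset C$ with $0<|A_n|\le4^{-n}$ and $\sup_S\int_{A_n}P_{N,t}\le4^{-n}$. The function $w=\one_C+\sum2^n\one_{A_n}$ is integrable and essentially unbounded, and $\sup_S\int P_{N,t}w<\infty$. Let $H$ be multiplication by $\la$ on $L^2(C)$, and $e_j=\pi_j\sqrt w$, where $\pi_j$ are the orthonormal polynomials for $w\,d\la$. In \eqref{atom} take masses so large that $\sum\mu_j^{1/2-1/p}\sup_C|\pi_j|\le1$. Then $d\nu_{f,f}\le\|f\|_p^2\,w\,d\la$, so $K(S)<\infty$. Testing on $e_0$ gives $K=\infty$.
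\end{proof}

\begin{rem}\label{rem1}\
\begin{itemize}
\item Let $S=\{(n^k,m^k):n,m\in\N\}$. Then $\la\notin Z(S)$ if and only if $|m\la^{1/k}-n|=O(m^{1-k/2})$ for infinitely many pairs. So $Z(S)$ is empty for $k\le4$ by Dirichlet's theorem, and has full measure for $k\ge5$ by the Borel--Cantelli lemma.
\item Let $N_j\to\infty$. One time $t_j$ for each order $N_j$ can be made to suffice if and only if $\sum N_j^{-1/2}=\infty$. Indeed, in the variable $\log\la$, the pair $(N_j,t_j)$ covers an arbitrarily placed interval of length $\simeq N_j^{-1/2}$. If the series diverges, every point can be covered infinitely often. Otherwise almost no point is.
\end{itemize}
\end{rem}

\section{Restriction from dispersion}

In this section we prove Theorem \ref{th3}. We normalize the Fourier transform by $F(s)=\int\hat F(t)e^{its}dt$. If \eqref{Disp} holds, interpolation with $L^2$ gives
\begin{equation}\label{basic}
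\|F(H)\|_{p\to p'}\lesssim\int|\hat F(t)|\,|t|^{-\kappa a}dt .
\end{equation}
Fix an integer $M>\kappa+1$ and let $\omega(s)=(1+s^2)^{-M}$.

\begin{lem}\label{cluster}
Assume \eqref{Disp}. If $|F(s)|\le(1+s)^{-2M}$ for $s\ge0$, then $\|F(H)\|_{p\to q}\lesssim1$. Moreover, for $\frac12\le\la\le2$ and $T\ge1$,
$$\|\omega(T(\la-H))\|_{p\to2}\lesssim T^{-\min(1,\kappa a)/2},$$
with an additional factor $\log(2T)$ if $\kappa a=1$.
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(\R)$ with $\eta\ge\one_{[0,1]}$ on $[0,\infty)$, and modify it on the negative axis so that its moments of order at most $M$ vanish. By \eqref{basic},
$$\|E_H[0,R]\|_{p\to2}^2\le\|\eta(H/R)\|_{p\to p'}\lesssim R^{\kappa a}.$$
So $(1+H)^{-M}$ maps $L^p$ to $L^2$, and likewise $L^2$ to $L^q$. This proves the first claim.

For the second, we estimate $\|F(\la-H)\|_{p\to p'}$ with $F=\omega^2(T\cdot)$. Split $\hat F$ smoothly into parts supported in $|t|\le2$ and $|t|\ge1$. The first corresponds to the convolution of $F$ with a Schwartz function. This is $O(T^{-1}(1+|s|)^{-2M})$, so it contributes $O(T^{-1})$. By \eqref{basic}, the second contributes $O\big(T^{-1}\int_1^\infty(1+t/T)^{-2}t^{-\kappa a}dt\big)$.
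\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th3}]
By duality we may assume $b\le a$. Replacing $(H,\mu)$ by $(H/R,R^{d/2}\mu)$ preserves \eqref{Disp}, so it is enough to consider $\frac12<\la<2$.

The Fourier transform of $\chi_+^{-\alpha}$ is a constant multiple of $|t|^{\alpha-1}$ on each half-line. Cutting it off smoothly at $|t|\simeq2^J$, we see that $\chi_+^{-\alpha}$ is the limit of
$$F_J=F_0+\sum_{j=1}^J2^{j\alpha}\psi(2^j\cdot),\qquad\hat\psi\in C_c^\infty(\R\setminus\{0\}).$$
Since $F_J*\nu_{f,g}\to\chi_+^{-\alpha}*\nu_{f,g}$ as distributions, it suffices to bound $\|F_J(\la-H)\|_{p\to q}$ uniformly. The function $F_0$ is bounded and rapidly decreasing at $-\infty$, so Lemma \ref{cluster} applies to it.

Put $\Psi_j=\psi(2^j(\la-H))$. By \eqref{basic}, $\|\Psi_j\|_{r\to r'}\lesssim2^{-j\kappa}$. If $b<1$, write $(a,b)=b(1,1)+(1-b)(\frac{a-b}{1-b},0)$ and interpolate with Lemma \ref{cluster}. As
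$$\kappa b+\tfrac12\min\big(1-b,\kappa(a-b)\big)=\min(\tau,\sigma),$$
we obtain in all cases
\begin{equation}\label{dy}
\|\Psi_j\|_{p\to q}\lesssim2^{-j\min(\sigma,\tau)},
\end{equation}
with an additional factor $j$ only if $\sigma=\tau$. Summation proves case (i).

Consider (ii) with $b>0$. Then $\sigma<\tau$ persists for nearby exponents. We use Bourgain's summation trick. Applying \eqref{dy} with $\frac1p\pm\eps$ in place of $\frac1p$, we get
$$2^{j\alpha}\|\Psi_j\one_A\|_q\lesssim\mu(A)^{1/p}\min_\pm\big(2^{-jd/2}\mu(A)\big)^{\pm\eps}.$$
Thus $\sum_{j\le J}2^{j\alpha}\Psi_j$ is of restricted type $(p,q)$, uniformly in $J$. The same holds for nearby pairs on the line $\sigma=\alpha$. Since $p\le q$, the off-diagonal Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gra} gives the strong type.

Finally consider (ii) with $b=0$, so that $q=2$, $0<a<1$ and $2\alpha=\kappa a<1$. For $j\ge0$ let $\Pi_j$ be the spectral projection on $2^{-j-1}<|\la-H|\le2^{-j}$. By Lemma \ref{cluster}, $\la$ is not an eigenvalue, and $\sup_j2^{j\kappa a/2}\|\Pi_jf\|_2\lesssim\|f\|_p$. This also holds for nearby $p$, with the corresponding $a$. Real interpolation \cite[Theorem 5.6.1]{BL} gives
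$$\sum_{j\ge0}2^{2j\alpha}\|\Pi_jf\|_2^2\lesssim\|f\|_{L^{p,2}}^2\lesssim\|f\|_p^2.$$
This controls the spectral region $|\la-H|\le1$, because $|F_J(s)|\lesssim|s|^{-\alpha}$ for $|s|\le1$. On $|s|>1$ the functions $F_J-F_0$ are uniformly rapidly decreasing, and Lemma \ref{cluster} applies.
\end{proof}

Necessity rests on the following construction.

\begin{lem}\label{real}
Let $u_0,\dots,u_n\in C_c^\infty(-1,1)$ be real, with Gram matrix $G\le A$, and let $m_0,\dots,m_n\ge1$ satisfy
\begin{equation}\label{sum}
\sum_{j,k}(m_jm_k)^{-1}|\widehat{u_ju_k}(t)|\le A|t|^{-\kappa}.
\end{equation}
There is an operator satisfying \eqref{Disp}, with a constant depending only on $\kappa$, whose best constant in \eqref{Ra} obeys
$$K\gtrsim A^{-1}m_0^{-a}\big\|\big(m_j^{-b}\langle\chi_+^{-\alpha},u_0u_j\rangle\big)_{0\le j\le n}\big\|_{\ell^q}.$$
\end{lem}

\begin{proof}
Normalize $A=1$. Choose $v_j\in\CC^{n+1}$ with Gram matrix $I-G$, and fix a real $\eta\in C_c^\infty(-1,0)$ with $\|\eta\|_2=1$. The functions $e_j=(u_j,\eta v_j)$ are orthonormal in $L^2((-1,1);\CC^{n+2})$. Complete them by the Gram--Schmidt process to an orthonormal basis of $C_c^\infty$ functions. Let $H$ be multiplication by $2-s$, and use \eqref{atom} with $\mu_j^{1/r-1/2}=m_j$, where $m_j\ge1$ remains to be chosen for $j>n$.

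For $f=\sum c_je_j$ we have $|c_j|\le\|f\|_r/m_j$ and $\|f\|_2\le\|f\|_r$. So the block $j,k\le n$ of $e^{itH}$ satisfies \eqref{Disp}, by \eqref{sum} and the decay of $\widehat{\eta^2}$. The other entries are $O(\|e_j\|_{C^M}\|e_k\|_{C^M}|t|^{-\kappa})$. They contribute at most $|t|^{-\kappa}$ if the remaining $m_j$ are large enough. Finally, $\chi_+^{-\alpha}*\nu_{e_0,e_j}$ is smooth and, for $j\le n$, equals $\langle\chi_+^{-\alpha},u_0u_j\rangle$ at $\la=2$. The lower bound follows from \eqref{atom}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{th3}]
Again let $b\le a$. Direct sums preserve \eqref{Disp}, so it suffices to find families as in Lemma \ref{real} with $A$ bounded and $K\to\infty$. Since
$$2(\tau-\sigma)=(1-\kappa)(1-b)+\kappa(1-a),$$
one of the four cases below occurs when (i) and (ii) fail.

Let $\zeta,\varphi\in C_c^\infty(-1,1)$ be non-negative, with $\zeta=1$ on $[-\frac12,\frac12]$, and put $\varphi_j=2^{j/2}\varphi(2^j\cdot)$. We choose $\varphi$ so that $\langle\chi_+^{-\alpha},\varphi^2\rangle\ne0$ in Cases 1 and 3, and $\langle\chi_+^{-\alpha},\varphi\rangle\ne0$ in Cases 2 and 4. The Gram matrices below are uniformly bounded, as $\|u_0\|_2\lesssim1$ and $|\langle\varphi_j,\varphi_k\rangle|\lesssim2^{-|j-k|/2}$. Each time, \eqref{sum} reduces to
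$$\sum_{k\ge0}2^{-k\kappa}(1+2^{-k}|t|)^{-M}\lesssim|t|^{-\kappa}.$$

\emph{Case 1: $\alpha>\sigma$.} The single function $u_0=\varphi_n$, with $m_0=2^{n\kappa/2}$, gives $K\gtrsim2^{n(\alpha-\sigma)}$.

\emph{Case 2: $a=b=1$ and $\alpha=\kappa$.} The single function
$$u_0=\zeta\Big(1+\sum_{j=1}^n2^{j(1-\kappa)}\varphi(2^j\cdot)\Big)^{1/2},$$
with $m_0=1$, gives $K\gtrsim n$ for large $n$.

\emph{Case 3: $\kappa\le1$, $b<a=1$ and $\alpha=\sigma$.} Here $\alpha<1$, so $\varphi$ can be supported in $(\frac12,1)$, and the $\varphi_j$ have disjoint supports. Take $m_j=2^{j\kappa/2}$, $u_j=\varphi_j$ for $j\ge1$, and $u_0=\sum_{j=1}^nu_j/m_j$. Then $m_j^{-b}\langle\chi_+^{-\alpha},u_0u_j\rangle$ is a non-zero constant for $j\ge1$. So $K\gtrsim n^{1/q}$, and $q<\infty$ because $b<1$.

\emph{Case 4: $\kappa>1$, $b<1$ and $\alpha\ge\tau$.} Take $m_j=2^{j(\kappa-1/2)}$, $u_0=\zeta$, and $u_j=\varphi_j$ for $j\ge1$. For $j\le k$ the term in \eqref{sum} is $O\big(2^{j(1-\kappa)}2^{-k\kappa}(1+2^{-k}|t|)^{-M}\big)$, which is summable in $j$. Also $m_j^{-b}|\langle\chi_+^{-\alpha},u_0u_j\rangle|\simeq2^{j(\alpha-\tau)}$ for $j\ge1$. Again $K\gtrsim n^{1/q}$.
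\end{proof}

\section{Bochner--Riesz means from dispersion}

\begin{proof}[Proof of Theorem \ref{th4}, 1)]
We follow the Fefferman--Stein argument, as in \cite{COSY}. By duality and scaling, let $p\le2$ and $R=1$. A dyadic decomposition of the Fourier transform gives $(1-s^2)_+^\delta=\sum_{j\ge0}F_j(s)$, where $F_j$ is even, $\hat F_j$ is supported in $[-2^j,2^j]$, and $|F_j(s)|\lesssim2^{-j\delta}\omega(2^j(1-s^2))$. By \eqref{Geo}, $F_j(\sqrt H)$ enlarges supports by at most $2^j$. H\"older's inequality on balls of that radius and Lemma \ref{cluster}, with $\kappa a=d\gamma$, give
$$\|F_j(\sqrt H)\|_{p\to p}\lesssim2^{jd\gamma}\|F_j(\sqrt H)\|_{p\to2}\lesssim(1+j)2^{j(\delta(p)-\delta)}.$$
This is summable.
\end{proof}

The idea for 2) is to couple $-\Delta+1$ with $-\Delta$. At energy $1$, the first has wave packets which stay in a ball of radius $\sqrt T$ during a time $T$. The coupling turns them into waves of the second, which fill a ball of radius $T$. We do this in dimensions $2$ and $3$ without destroying dispersion, and then take products.

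Let $n\in\{2,3\}$, let $\Omega\subset\R^n$ be a union of separated balls of volume one, and let $\varsigma:\Omega\to\{\pm1\}$ be constant on each ball. On $L^2(\R^n;\CC^2)$ define
$$L_0=\operatorname{diag}(-\Delta,-\Delta+1),\qquad B(u_0,u_1)=(\varsigma u_0+u_1)|_\Omega,\qquad L=L_0+\eps B^*B.$$
For $\Im z\ge0$ let $k_0=\sqrt z$ and $k_1=\sqrt{z-1}$, in the closed first quadrant. For $c\in\{0,1\}$ let $G_c$ denote $(-\Delta-k_c^2)^{-1}$ and also its radial kernel. The resolvents $\cR$ of $L$ and $\cR_0$ of $L_0$ satisfy
\begin{equation}\label{res}
\cR=\cR_0-\eps\cR_0B^*\mathcal M^{-1}B\cR_0,\qquad\mathcal M=I+\eps(\varsigma G_0\varsigma+G_1)\ \text{ on }L^2(\Omega).
\end{equation}
We write $\|A\|_{BV}=\sup|A|+\operatorname{Var}A$, and recall van der Corput's bound $|\int_Ie^{i\Phi}A|\lesssim(\inf_I|\Phi''|)^{-1/2}\|A\|_{BV}$.

\begin{lem}\label{osc}
Let $a_0,a_1\ge0$, $z=\la>0$ and $\theta=a_0k_0+a_1\Re k_1$. Uniformly over bounded intervals $I\subset(0,\infty)$,
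\begin{align}
\Big|\int_Ie^{-it\la}e^{i\theta}(1+\theta)^{-1/2}d\la\Big|&\lesssim|t|^{-1},\label{o2}\\
\Big|\int_Ie^{-it\la}\,\partial_\la e^{i(a_0k_0+a_1k_1)}d\la\Big|&\lesssim(a_0+a_1)|t|^{-1/2}.\label{o3}
\end{align}
\end{lem}

\begin{proof}
We may assume that $I$ lies in $(0,1)$ or in $(1,\infty)$. Suppose first that $I\subset(1,\infty)$ and $\theta\not\equiv0$. Let $\la=\Lambda(\theta)$ be the inverse function and $s_j=a_0k_0^{-j}+a_1k_1^{-j}$. Then $\Lambda'=2/s_1$ and $\Lambda''=2s_3/s_1^3$. H\"older's inequality gives $s_1^2\le s_3s_{-1}$ and $s_1^3\le s_3s_0^2$, that is,
$$\Lambda''\ge\Lambda'/\theta,\qquad\Lambda''\ge2(a_0+a_1)^{-2}.$$
The second inequality proves \eqref{o3}, by van der Corput's bound in the variable $\theta$.

Put $u=t\Lambda'$ and $\Phi=\theta-t\Lambda$. The integral in \eqref{o2} is $t^{-1}\int e^{i\Phi}u(1+\theta)^{-1/2}d\theta$, and $\Phi'=1-u$. On each of the intervals $\{u\le\frac12\}$ and $\{u\ge2\}$, the function $u/(1-u)$ is bounded and monotone, and we integrate by parts. The remaining interval occurs only for $t>0$. As $u/\theta$ is then non-decreasing, this interval lies in some $[\theta_0,4\theta_0]$, and on it $|\Phi''|\ge1/(8\theta_0)$. The amplitude has $BV$ norm $O(\theta_0^{-1/2})$ there, which proves \eqref{o2}. On $(0,1)$ the same proof of \eqref{o2} applies with $a_1=0$. If $\theta\equiv0$, then \eqref{o2} is trivial.

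There remains \eqref{o3} on $(0,1)$. With $v=\sqrt{1-\la}$, the integral is
$$\int e^{-it\la+ia_0k_0}e^{-a_1v}(ia_0\,dk_0-a_1\,dv).$$
Van der Corput's bound in $k_0$ handles the first term, and also the second on $\la\le\frac12$, where $dv=-(k_0/v)dk_0$. The rest is at most $\min(1,a_1)$, which suffices unless $|t|\ge8$ and $a_0\le|t|^{1/2}$. In that case the second derivative of the phase in $v$ has modulus at least $2|t|-2^{3/2}a_0\ge|t|$, and the same bound applies.
\end{proof}

The next proposition is a two-channel version of results of Rodnianski and Schlag \cite{RS} for $n=3$, whose Born series argument we follow, and of Schlag \cite{Sc} for $n=2$.

\begin{prop}\label{disp}
Suppose that $n=2$, $\Omega$ is one disc centred at $0$ and $\varsigma=1$, or that $n=3$ and $C_\Omega=\sup_x\int_\Omega|x-y|^{-1}dy<\infty$. Then $\|e^{itL}\|_{1\to\infty}\lesssim|t|^{-n/2}$ for all sufficiently small $\eps>0$, independently of $\varsigma$.
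\end{prop}

\begin{proof}
We shall see that $\Im\cR(z;x,y)$ has a locally integrable majorant independent of $z$, and has boundary values for $\la\neq0,1$. By Stone's formula, $L$ is then absolutely continuous. It will suffice to bound
\begin{equation}\label{stone}
\int_0^\infty e^{-(s+it)\la}\Im\cR(\la+i0;x,y)\,d\la
\end{equation}
by $C|t|^{-n/2}$, uniformly in $s>0$, $x$ and $y$.

\emph{The case $n=3$.} Here $G_c(r)=e^{ik_cr}/(4\pi r)$. In each entry of $\cR$, the coefficient of $\eps^j$ is a sum of at most $2^j$ integrals over $\Omega^j$ of
$$\pm e^{i(a_0k_0+a_1k_1)}\prod_{l=0}^j(4\pi r_l)^{-1},\qquad a_0+a_1=\sum r_l\ge|x-y|,$$
where $r_0,\dots,r_j$ are the step lengths of a path from $x$ to $y$. We have
\begin{equation}\label{kato}
\int_{\Omega^j}\frac{\sum r_l}{\prod r_l}\le(j+1)C_\Omega^j.
\end{equation}
So for small $\eps$ the series converges and is $O(|x-y|^{-1})$. As $\Im e^{i(a_0k_0+a_1k_1)}$ vanishes at $\la=0$, an integration by parts and \eqref{o3} bound its integral against $e^{-(s+it)\la}$ by $C(a_0+a_1)|t|^{-3/2}$. We conclude by \eqref{kato}.

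\emph{The case $n=2$.} Call \emph{atom} a function $e^{i\theta}(1+\theta)^{-1/2}A(\la)$ on $(0,\infty)$, with $\theta$ as in Lemma \ref{osc} and $\|A\|_{BV}\le1$. Let $\|F\|_\cB$ be the supremum of $|\int F\varphi|$ over all $\varphi\in L^1$ whose integral against every atom has modulus at most $1$. This norm defines a Banach space $\cB$ with $BV\subset\cB\subset L^\infty$, and it obeys Minkowski's integral inequality. The function
$$\frac{1+\theta_1+\theta_2}{(1+\theta_1)(1+\theta_2)}=1-\frac{\theta_1}{1+\theta_1}\,\frac{\theta_2}{1+\theta_2}$$
is monotone with values in $[0,1]$, so a product of two atoms is twice an atom. Applying the definition to one factor at a time gives $\|FF'\|_\cB\le2\|F\|_\cB\|F'\|_\cB$. By \eqref{o2} and summation by parts, $|\int e^{-(s+it)\la}F\,d\la|\lesssim\|F\|_\cB/|t|$. To bound \eqref{stone}, it is thus enough to write each entry of $\cR$ as a real function plus a uniformly bounded element of $\cB$.

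Now $G_c(r)=\frac i4H_0^{(1)}(k_cr)$. Let $\ell_c(r)=\frac1{2\pi}\log_+\frac1{|k_c|r}$. By the expansions of the Hankel function at $0$ and $\infty$, $G_c(r)-\ell_c(r)$ is a fixed multiple of an atom, with $\theta=r\Re k_c$. Also $\ell_c(r)-\ell_c(r')$ is monotone in $|k_c|$ and bounded by $|\log(r/r')|$. Hence, with $\langle x\rangle=\max(2,|x|)$ and $w\in\Omega$,
\begin{equation}\label{split}
G_c(|x-w|)=\ell_c(\langle x\rangle)+\beta_{c,x}(w),\qquad\|\beta_{c,x}(w)\|_\cB\lesssim1+\log_+\frac1{|x-w|}.
\end{equation}
This majorant is bounded in $L^2(\Omega)$ uniformly in $x$.

Write $(u,v)=\int_\Omega uv$. By \eqref{split}, $\mathcal M=I+\eps g(\cdot,1)1+\eps\mathcal K$, where $g=\ell_0(2)+\ell_1(2)\ge0$ and $\mathcal K$ has the symmetric kernel $\beta_{0,w}(w')+\beta_{1,w}(w')$. Set
$$P=(I+\eps\mathcal K)^{-1},\quad\mathsf m=(P1,1)-1,\quad\rho=\frac1{1+\eps g},\quad Q=\frac1{1+(1-\rho)\mathsf m}.$$
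Let $\ell=\ell_c(\langle x\rangle)$. On each of the five intervals cut out by $\frac14,\frac34,1,\frac54$, the function $g$ is monotone, and $\ell$ is either $0$ or $(g-C)_+$ for some $C\ge0$. So $\rho$ and $\eps\rho\ell$ are monotone there with values in $[0,1]$, and are uniformly bounded in $BV$. For small $\eps$, Neumann series in $\cB$ show that $\|\mathsf m\|_\cB+\|Q-1\|_\cB\lesssim\eps$, and that $\|(Pu,v)\|_\cB\lesssim1$ when each of $u,v$ is $1$ or some $\beta_{c,x}$. The rank-one inversion formula gives
\begin{equation}\label{SM}
\begin{gathered}
(\mathcal M^{-1}u,v)=(Pu,v)-(1-\rho)Q\,(Pu,1)(P1,v),\\
(\mathcal M^{-1}1,v)=\rho Q\,(P1,v),\qquad(\mathcal M^{-1}1,1)=\rho+\rho^2Q\mathsf m.
\end{gathered}
\end{equation}
With $\ell'=\ell_{c'}(\langle y\rangle)$, the entry $(c,c')$ of $\cR$ is
$$\delta_{cc'}G_c(|x-y|)-\eps\big(\mathcal M^{-1}(\ell'+\beta_{c',y}),\ell+\beta_{c,x}\big).$$
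Subtract the real function $\delta_{cc'}\ell_c(|x-y|)-\eps\rho\ell\ell'$. By \eqref{SM}, every remaining factor $\ell$ or $\ell'$ comes with its own factor $\rho$. The difference is therefore bounded in $\cB$, uniformly in $x$ and $y$.

For $\Im z>0$, \eqref{split} holds with the modulus in place of the norm, and still $0\le\ell\le g$. The same computation then shows that $\Im\cR(z;x,y)$ is uniformly bounded, as announced.
\end{proof}

We now choose test functions. Fix a real $\eta\in C_c^\infty(0,1)$, $\eta\not\equiv0$, with $\int\eta=0$. For large $T$, let $f_T$ and $h_T$ be the convolution kernels of $T^{1/2}\eta(-T\Delta)$ and $T^{1/2}\eta(T(-\Delta-1))$. Their $L^2$ norms are $\simeq1$, and $f_T=T^{-n/4}f_1(\cdot/\sqrt T)$. The kernel of $dE_{-\Delta}(v)$ is
$$\mathsf e(v,x)=\frac{J_0(\sqrt v|x|)}{4\pi}\quad(n=2),\qquad\mathsf e(v,x)=\frac{\sin(\sqrt v|x|)}{4\pi^2|x|}\quad(n=3).$$
Since $\int\eta=0$, we get $|h_T(x)|\lesssim T^{-1/2}|x|^{-(n-1)/2}\min(1,|x|/T)\le T^{-n/2}$. Thus, for $p\le2$,
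\begin{equation}\label{norms}
\|f_T\|_p\simeq T^{n\gamma/2},\qquad\|h_T\|_{p'}\lesssim T^{-n\gamma}.
\end{equation}

\begin{lem}\label{two}
Let $n=2$, let $L$ be as in Proposition \ref{disp} with $\eps$ small, and put
$$A_T(s)=\langle e^{-isT(L-1)}(0,f_T),(h_T,0)\rangle.$$
Then $(\log T)A_T$ converges uniformly to a bounded continuous function $A\not\equiv0$.
\end{lem}

\begin{proof}
Write $\la=1+u/T$. By \eqref{res},
$$A_T(s)=-\frac\eps{\pi T}\int_{-T}^\infty e^{-isu}\Im(\mathcal M^{-1}G_1f_T,G_0h_T)\,du.$$
Let $\mathcal C(u)=\frac1{4\pi}\int\frac{\eta(v)}{v-u-i0}dv$ and $J(w)=J_0(|w|)$. The Cauchy integral of $\varphi\in C_c^1(0,1)$ is $O(\|\varphi\|_{C^1}(1+|u|)^{-1})$. So the formula for $\mathsf e$ shows that, on $\Omega$, the functions $T^{-1/2}G_1f_T$ and $T^{-1/2}G_0h_T$ equal $\mathcal C(u)$ and $\mathcal C(u)J$ up to $O(T^{-1}(1+|u|)^{-1})$. By \eqref{SM}, $\mathcal M^{-1}$ is uniformly bounded on $L^2(\Omega)$ and
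$$A_T(s)=-\frac1\pi\int_{-T}^\infty e^{-isu}\,\eps\rho\,\Im\big[Q\,(P1,J)\,\mathcal C(u)^2\big]du+O(T^{-1}).$$
For $|u|<T/4$ we have $g=\frac1{4\pi}\log\frac T{4|u|}$. Hence $\eps\rho\log T\to4\pi$ for $u\ne0$. Separating $|u|\le\sqrt T$ from $|u|>\sqrt T$, we also find $\eps\rho\log T\lesssim\log(2+|u|)$. The kernel of $\mathcal K$ has dominated one-sided limits at $\la=1$, so $Q\,(P1,J)$ has one-sided limits $c_\pm=(1,J)+O(\eps)$. Note that $(1,J)>0$.

By dominated convergence, $(\log T)A_T$ tends uniformly to the Fourier integral of the function equal to $-4\Im[c_\pm\mathcal C(u)^2]$ for $\pm u>0$. Now $\mathcal C^2$ is non-zero, holomorphic in the upper half-plane, continuous up to the boundary, and vanishes at infinity. So $\Im\mathcal C^2\not\equiv0$ on $\R$, and $A\not\equiv0$ for small $\eps$.
\end{proof}

In dimension $3$ a single ball couples the channels too weakly, and we use $\sqrt T$ balls. For $m\ge1$ let $T=64^m$ and $y_m=(100^m,0,0)$. The $m$-th cluster consists of the balls centred at
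$$x_j=y_m+4^mj,\qquad j\in\{1,\dots,2^m\}^3,$$
and $\Omega$ is the union of all clusters. Then $C_\Omega<\infty$. Indeed, one cluster contributes $O(1+4^{-m}\sum_{0<|j|\lesssim2^m}|j|^{-1})=O(1)$, and for a given $x$ all clusters but one contribute $O(8^m/100^m)$. Give the balls independent uniformly distributed signs, and put
$$\tilde f_T=f_T(\cdot-y_m),\qquad\tilde h_T=T^{-1/4}\sum_j\varsigma(x_j)h_T(\cdot-x_j),$$
the sum running over the $m$-th cluster. Khintchine's inequality and convexity give
\begin{equation}\label{khin}
\E\|\tilde h_T\|_{p'}^{p'}\lesssim\|h_T\|_{p'}^{p'},\qquad2\le p'<\infty.
\end{equation}

\begin{lem}\label{three}
Let $\tilde A_T(s)=\langle e^{-isT(L-1)}(0,\tilde f_T),(\tilde h_T,0)\rangle$. Then $\E\tilde A_T=\eps b_T+O(\eps^2)$ uniformly in $s$ and $T$. The functions $b_T$ are independent of $\eps$, uniformly bounded, and converge pointwise to an entire function $b\not\equiv0$.
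\end{lem}

\begin{proof}
Schur's test gives $\sup_z\|B\cR_0(z)B^*\|\le C_\Omega$. By Kato's smoothing theorem \cite{Ka}, $u\mapsto Be^{-itL_0}u$ is then bounded from $L^2$ to $L^2(\R\times\Omega)$, and $U\mapsto\int_0^tBe^{-i(t-t')L_0}B^*U(t')dt'$ is bounded on $L^2(\R\times\Omega)$. So the $j$-th term of the Dyson series of $e^{-itL}$ has norm at most $(C\eps)^j$, uniformly in $t$ and in the signs.

The term $j=0$ does not contribute to $\tilde A_T$. By \eqref{khin}, the terms $j\ge2$ contribute $O(\eps^2)$ in expectation, and the term $j=1$ contributes $\eps b_T$ with $b_T=O(1)$. In this term, the expectation pairs the ball centred at $x_j$ only with $h_T(\cdot-x_j)$. If $\Omega_0$ is the ball of volume one centred at $0$, we get
\begin{multline*}
b_T(s)=-i\int_0^s\int_{\Omega_0}\Big[\frac1{\sqrt T}\sum_j(e^{is'\Delta}f_1)\Big(2^{-m}j+\frac w{\sqrt T}\Big)\Big]\\
\times\int\eta(v)e^{-i(s-s')v}\,\mathsf e(1+v/T,w)\,dv\,dw\,ds'.
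\end{multline*}
The bracket is a Riemann sum. It tends to
$$b_1(s')=\int\eta(v)e^{-is'v}\int_{[0,1]^3}\mathsf e(v,x)\,dx\,dv .$$
Hence $b(s)=-i\int_0^sb_1(s')b_2(s-s')ds'$, where $b_2(s)=\int_{\Omega_0}\mathsf e(1,w)dw\int\eta(v)e^{-isv}dv$. As $\mathsf e>0$ on the sets involved, $b_1$ and $b_2$ are non-zero entire functions. Their lowest Taylor coefficients show that $b\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}, 2)]
Write $\R^d$ as a product of $D=\lfloor d/2\rfloor$ factors: $k$ copies of $\R^2$ and, if $d$ is odd, one copy of $\R^3$. Let $H$ be the sum of the corresponding operators $L$ on the tensor product. Then $H=-\Delta+V$ on $L^2(\R^d;\CC^{2^D})$, with $V\ge0$ bounded. By Proposition \ref{disp}, it satisfies \eqref{Disp} with $r=1$.

\emph{Failure of \eqref{BR}.} Fix $\eps$ in the planar factors. Let $\mathbf f_T$ and $\mathbf h_T$ be the tensor products of the test vectors of Lemmas \ref{two} and \ref{three}. For even $d$, read $\tilde A_T=b=1$. The function $A^kb$ is bounded, continuous and not identically zero, so there is $\psi\in C_c^\infty(\R)$ with $\int\hat\psi(-s)A(s)^kb(s)ds\ne0$. Put
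$$Y_T=(\log T)^k\langle\psi(T(H-D))\mathbf f_T,\mathbf h_T\rangle=\int\hat\psi(-s)\big(A_T(s)\log T\big)^k\tilde A_T(s)\,ds.$$
For even $d$, $Y_T$ has a non-zero limit.

For odd $d$, choose $\eps$ in the last factor so small that $\liminf|\E Y_T|>0$. Since $\E|Y_T|^2\lesssim\E\|\tilde h_T\|_2^2\lesssim1$, there is $c>0$ such that $|Y_T|\ge c$ with probability at least $c$ for all large $m$. So, with positive probability, this happens for infinitely many $m$. By \eqref{norms}, \eqref{khin} and the Borel--Cantelli lemma, almost surely $\|\tilde h_T\|_{p'}\lesssim mT^{-3\gamma}$ for every integer $p'\ge2$. By H\"older's inequality this extends to every finite $p'\ge2$. We fix signs with both properties.

In either case \eqref{norms} gives, along a sequence $T\to\infty$,
\begin{equation}\label{low}
\|\psi(T(H-D))\|_{p\to p}\gtrsim T^{d\gamma/2}(\log T)^{-D},\qquad1<p<2.
\end{equation}
On the other hand, $F=\psi(T(\cdot-D))$ satisfies
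$$F(H)=\int_0^\infty F^{(\delta+1)}(R)\,\chi_+^\delta(R-H)\,dR,$$
where the Weyl derivative $F^{(\delta+1)}$ has $L^1$ norm $CT^\delta$ and, for large $T$, vanishes for $R>D+1$. So \eqref{BR} implies $\|F(H)\|_{p\to p}\lesssim T^\delta$, and \eqref{low} forces $\delta\ge d\gamma/2$. The case $p=1$ follows by interpolation with $L^2$, and $p>2$ by duality.

\emph{Verification of \eqref{Geo}.} In each factor, the potential is constant on every ball and on the complement of $\Omega$. Diagonalize it by an orthogonal matrix which is constant on each of these pieces, and let $U(x)$ be the tensor product of these matrices. Glue two copies of each $\R^n$ along $\partial\Omega$, with the length metric and Lebesgue measure. Let $X$ be the product of these spaces, with the $\ell^2$ product metric. A ball of $X$ contains a Euclidean ball of the same radius in one sheet, and lies in the union of $2^D$ such balls. So $\mu(B(x,\varrho))\simeq\varrho^d$.

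The operator $U^{-1}HU$ acts on scalar functions on $X$, and conjugation by $U$ changes $L^p-L^q$ norms only by constants. Let $\xi$ be a bounded real $1$-Lipschitz function on $X$, viewed as a diagonal matrix on $\R^d$. Where one factor of $U$ jumps, $\xi$ does not depend on the corresponding sheet. Thus $U\xi U^{-1}$ is Lipschitz, and $e^{s\xi}$ preserves the domain of the form $\mathfrak q$ of $U^{-1}HU$. On each piece $\mathfrak q$ is diagonal, so
$$\Re\mathfrak q(e^{s\xi}u,e^{-s\xi}u)\ge-s^2\|u\|_2^2,\qquad s\in\R.$$
By Davies' method, the semigroup has $L^2$ norm at most $e^{-\varrho^2/4t}$ between sets at distance $\varrho$. This is equivalent to propagation at speed at most $1$ \cite{Si}.
\end{proof}

\begin{rem}
The $W^{\beta,2}$ norm of $\psi(T(\cdot-D))$ is $\simeq T^{\beta-1/2}$. By \eqref{low}, a $W^{\beta,2}$ multiplier theorem on $L^p$ for this operator requires $\beta\ge\frac12+\frac{d\gamma}2$. This exceeds $d\gamma$ when $\frac{2d}{d+2}<p<2$. So the range $p\le\frac{2d}{d+2}$, in which \cite{COSY} derives such theorems for all $\beta>d\gamma$ from dispersion, cannot be enlarged.
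\end{rem}

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{BO} F. Bernicot and E.M. Ouhabaz, Restriction estimates via the derivatives of the heat semigroup and connexion with dispersive estimates, arXiv:1304.3536.
\bibitem{Bo} F.F. Bonsall, Domination of the supremum of a bounded harmonic function by its supremum over a countable subset, \emph{Proc. Edinburgh Math. Soc.} 30 (1987).
\bibitem{BSZ} L. Brown, A. Shields and K. Zeller, On absolutely convergent exponential sums, \emph{Trans. Amer. Math. Soc.} 96 (1960).
\bibitem{CHSY} P. Chen, D. He, A. Sikora and L. Yan, Herz versus Fefferman: symmetric and asymmetric Bochner--Riesz theory, arXiv:2608.09247.
\bibitem{COSY} P. Chen, E.M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means, arXiv:1202.4052.
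\bibitem{Fo} D. Foschi, Inhomogeneous Strichartz estimates, \emph{J. Hyperbolic Differ. Equ.} 2 (2005).
\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, second edition, Springer, 2008.
\bibitem{GHS} C. Guillarmou, A. Hassell and A. Sikora, Restriction and spectral multiplier theorems on asymptotically conic manifolds, \emph{Anal. PDE} 6 (2013).
\bibitem{He} C.S. Herz, On the mean inversion of Fourier and Hankel transforms, \emph{Proc. Nat. Acad. Sci. USA} 40 (1954).
\bibitem{JKL} E. Jeong, Y. Kwon and S. Lee, Uniform Sobolev inequalities for second order non-elliptic differential operators, \emph{Adv. Math.} 302 (2016).
\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{LR} S. Lee and J. Ryu, Bochner--Riesz means for the Hermite and special Hermite expansions, \emph{Adv. Math.} 400 (2022).
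\bibitem{Ra} J. Rano\v sov\'a, Sets of determination for parabolic functions on a half-space, \emph{Comment. Math. Univ. Carolin.} 35 (1994), 497--513.
\bibitem{RS} I. Rodnianski and W. Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials, \emph{Invent. Math.} 155 (2004).
\bibitem{Sc} W. Schlag, Dispersive estimates for Schr\"odinger operators in dimension two, \emph{Comm. Math. Phys.} 257 (2005).
\bibitem{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, \emph{Math. Z.} 247 (2004).
\bibitem{SYY} A. Sikora, L. Yan and X. Yao, Spectral multipliers, Bochner--Riesz means and uniform Sobolev inequalities for elliptic operators, arXiv:1506.04883.
\bibitem{Vi} M.C. Vilela, Inhomogeneous Strichartz estimates for the Schr\"odinger equation, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{Wi} D.V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.
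\end{thebibliography}
\end{document}
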